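\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compatible brackets for the non-standard $R$-matrices]
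{Compatible Adler-Oevel-Ragnisco brackets for the non-standard $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Sole, Kac and Valeri attached three $\lambda$-brackets to each of the $R$-matrices
$R^{(0)}$, $R^{(1)}$, $R^{(2)}$ on pseudodifferential operators, and obtained three compatible
Poisson vertex algebra structures for $R^{(0)}$.
We construct three compatible structures for $R^{(1)}$ and $R^{(2)}$ as well,
by adding explicit non-local terms to the quadratic and cubic brackets.
It follows that the matrix modified KP hierarchy and the Harry Dym hierarchy are tri-Hamiltonian.
We also show that $R^{(2)}$ has exactly two quadratic Poisson brackets of Suris type
that preserve the order of the Lax operator, and that both are non-local.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a Lie algebra is the direct sum of two subalgebras, the difference of the two projections
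is a classical $R$-matrix in the sense of Semenov-Tian-Shansky \cite{STS83}.
For an $R$-matrix on an associative algebra with a trace form,
Oevel and Ragnisco \cite{OR89} and Li and Parmentier \cite{LP89}
found a linear, a quadratic and a cubic bracket.
The linear and cubic ones are always Poisson.
The three form a compatible Poisson triple when the skewadjoint part of $R$ is again an $R$-matrix.

De Sole, Kac and Valeri \cite{DSKV22} carried this construction over to
Poisson vertex algebras (PVA).
Let $A$ be a finite dimensional associative algebra with a non-degenerate trace form,
and let $L$ be the generic $A$-valued pseudodifferential operator.
Its coefficients generate a completed differential algebra $\mc V$.
The relevant $R$-matrices are
\begin{equation}\label{i:R}
R^{(k)}=\Pi_{\geq k}-\Pi_{<k}\,,\qquad k=0,1,2\,,
\end{equation}
where $\Pi_{\geq k}$ keeps the powers $\partial^m$ with $m\geq k$, and $A$ is commutative if $k=2$.
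They govern the KP, modified KP and Harry Dym hierarchies respectively \cite{Kup85,KO93}.
For a polynomial $v(z)=c_1+c_2z+c_3z^2$ put
\begin{equation}\label{i:beta}
\beta(Y)=c_1Y+\frac{c_2}2(LY+YL)+c_3LYL\,,\qquad \Delta=\frac{c_2^2}4-c_1c_3\,.
\end{equation}
The combination, with coefficients $c_1,c_2,c_3$, of the three
Adler-Oevel-Ragnisco (AOR) brackets of \cite{DSKV22} is given by the operator
\begin{equation}\label{i:AOR}
H_{v,0}(X)=[L,\Pi_{\geq k}\beta(X)]-\beta(W)\,,
\qquad W=\partial^{-k}\circ\big(\partial^k\circ[L,X]\big)_+\,.
\end{equation}
The main result of that paper \cite[Thm.~5.10]{DSKV22} is that \eqref{i:AOR} defines a PVA
for $v=1$ and for $v=(z+\epsilon)^2$ (the $\epsilon$-Adler identity), and for all $v$ when $k=0$.
So a compatible triple is obtained only for $R^{(0)}$.

Less is known for $k=1,2$.
For $k=1$ and scalar $L$, Oevel and Strampp \cite{OS93} found a corrected quadratic bracket
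compatible with the linear one. See also \cite{ST97}, and \cite{Kup00} for the
noncommutative modified KP hierarchy.
For the special operator $L=\partial+u+\partial^{-1}\circ w$, a compatible triple
goes back to Kupershmidt \cite{Kup85}.
For $k=2$, individual reductions such as the Harry Dym equation are bi-Hamiltonian \cite{KO93,PSZ02},
and the dispersionless limit is multi-Hamiltonian \cite{Li99}.
To our knowledge, for a general Lax operator no compatible triple was known for $k=1$,
and no quadratic Poisson bracket was known for $k=2$.

In this paper we construct a compatible triple for each of the $R$-matrices \eqref{i:R}.
Let $\phi=(1,\dots,x^{k-1})$ be the standard basis of the kernel of $\partial^k$.
An operator $Z$ with $(\partial^k\circ Z)_-=0$ determines a column $\psi(Z)$ and a row $\chi(Z)$ by
$$
Z_-=\phi\,\partial^{-1}\circ\psi(Z)\,,\qquad \chi(Z)=Z\cdot\phi\,,
$$
where a dot denotes the action of an operator on functions.
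Given a second polynomial $f(z)$, we replace $\Pi_{\geq k}\beta(X)$ in \eqref{i:AOR}
by the unique operator $U$ of this kind for which
\begin{equation}\label{i:U}
\Pi_{\geq k}U=\Pi_{\geq k}\beta(X)\,,\quad
\psi(U)=\psi(W)\cdot f(L)\,,\quad
\chi(U)=-f(L)\cdot\chi(W)\,.
\end{equation}
The resulting operator $H_{v,f}$ defines a non-local $\lambda$-bracket in the sense of \cite{DSK13}.
We prove (see Theorem \ref{thm:main}) that for $k=1,2$ it satisfies the Jacobi identity
if and only if $f$ solves the Riccati equation
\begin{equation}\label{i:riccati}
v(z)f'(z)=f(z)^2-\Delta\,.
\end{equation}
The solution $f=\frac12v'$ depends linearly on $v$. Therefore
\begin{equation}\label{i:triple}
H_1=H_{1,0}\,,\qquad H_2=H_{z,\frac12}\,,\qquad H_3=H_{z^2,z}
\end{equation}
are three compatible PVA structures on $\mc V$.
For $k=0$ they are those of \cite{DSKV22}, and for $k=1$ the operator $H_2$ is
the $A$-valued form of the bracket of \cite{OS93}.
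Equation \eqref{i:riccati} also shows that a correction is needed:
for $k=1,2$ the family \eqref{i:AOR} contains no two independent compatible Poisson structures.

The proof writes the Jacobiator as a Chern-Simons type expression and evaluates it
in terms of $\psi$ and $\chi$. It does not rely on \cite[Thm.~5.10]{DSKV22},
which it recovers as the case $f=0$.
The use of the functions $1,x$ is suggested by the gauge and reciprocal transformations of \cite{KO93}
and by the Hamiltonian treatment of eigenfunctions in \cite{OS93}.
We test the Jacobi identity with odd variables, as in \cite[Ch.~7]{Olv93};
Section \ref{sec:setup} adapts this test to non-local $\lambda$-brackets.

In Section \ref{sec:unique} we consider, for $k=2$, the quadratic brackets of Suris' form \cite{Sur93}
that preserve the order of $L$. Only $H_{z,\pm\frac12}$ are Poisson, and both are non-local
(Theorem \ref{thm:unique}). We do not exclude local brackets of other forms.
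In Section \ref{sec:ham} we show that the triple \eqref{i:triple} satisfies the Lenard-Magri relations.
It restricts, with no Dirac reduction, to the phase spaces of the
$A$-valued modified KP hierarchy and of the Harry Dym hierarchy.
Section \ref{sec:exa} contains explicit formulas.

The base field $\mb F$ is any field of characteristic zero.

\section{Algebraic setup: continuous non-local PVA structures}\label{sec:setup}

\subsection{The algebra $\mc V$ and the Lax operator}

Let $A\neq0$ be a finite dimensional unital associative algebra with a non-degenerate trace form $\Tr$,
and let $\{E_\alpha\}$, $\{E^\alpha\}$ be dual bases.
As in \cite[Sec.~4]{DSKV22}, let $\mc V_N$ be the algebra of differential polynomials in the
variables $u_{p,\alpha}$, $p\geq-N-1$, and let $\mc V=\varprojlim\mc V_N$.
The projection $\pi_N:\mc V\to\mc V_N$ kills the $u_{p,\alpha}$ with $p<-N-1$.
Every space built from $\mc V$ below, such as $\mc V((\lambda^{-1}))$,
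stands for the inverse limit of the same spaces built from the $\mc V_N$.
With this convention
$$
L=\sum_{p\in\mb Z,\,\alpha}u_{p,\alpha}\partial^{-p-1}E^\alpha\in\mc V((\partial^{-1}))\otimes A\,,
$$
and $\pi_N(L)$ has order $N$.

\subsection{Non-local $\lambda$-brackets}

We use the algebra
$\mc V_{\lambda,\mu}=\mc V[[\lambda^{-1},\mu^{-1},(\lambda+\mu)^{-1}]][\lambda,\mu]$ of \cite[Sec.~2.1]{DSK13}.
It is symmetric in $\lambda,\mu,-\lambda-\mu$, and expansion in the domain $|\mu|>|\lambda|$
embeds it in $\mc V((\lambda^{-1}))((\mu^{-1}))$.
The next definition combines those of \cite{DSK13} and \cite{DSKV22}.

\begin{definition}
A \emph{continuous non-local $\lambda$-bracket} is a bilinear map
$\mc V\times\mc V\to\mc V((\lambda^{-1}))$ satisfying
\begin{gather*}
\{\partial a_\lambda b\}=-\lambda\{a_\lambda b\}\,,\qquad
\{a_\lambda\partial b\}=(\lambda+\partial)\{a_\lambda b\}\,,\\
\{a_\lambda bc\}=\{a_\lambda b\}c+\{a_\lambda c\}b\,,\qquad
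\{ab_\lambda c\}=\{a_{\lambda+\partial}c\}_\to b+\{b_{\lambda+\partial}c\}_\to a\,,
\end{gather*}
such that for each $N$ there is $M$ for which $\pi_N\{a_\lambda b\}$ depends only on $\pi_M(a)$ and $\pi_M(b)$.
It is \emph{skewsymmetric} if $\{a_\lambda b\}=-\{b_{-\lambda-\partial}a\}$,
with $\partial$ acting on the coefficients.
It is \emph{admissible} if $\{a_\lambda\{b_\mu c\}\}\in\mc V_{\lambda,\mu}$ for all $a,b,c$.
When it has both properties, the three terms of
$$
\Jac_{\lambda,\mu}(a,b,c)=\{a_\lambda\{b_\mu c\}\}-\{b_\mu\{a_\lambda c\}\}-\{\{a_\lambda b\}_{\lambda+\mu}c\}
$$
lie in $\mc V_{\lambda,\mu}$. We call it a \emph{PVA structure} if moreover $\Jac=0$.
It is \emph{local} if it takes values in $\mc V[\lambda]$.
\end{definition}

\begin{lemma}\label{lem:gen}
Let elements $\{{u_{p,\alpha}}_\lambda u_{q,\gamma}\}\in\mc V((\lambda^{-1}))$ be given.
Assume that each $\pi_N$ kills them when $\min(p,q)$ is sufficiently negative.
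Then they extend uniquely to a continuous non-local $\lambda$-bracket.
Skewsymmetry, admissibility and then the Jacobi identity hold as soon as they hold on the generators.
\end{lemma}
\begin{proof}
The extension is given by the Master Formula. Its convergence and continuity are checked
as in \cite[Sec.~4.4]{DSKV22}, where polynomiality in $\lambda$ plays no role.
Skewsymmetry passes to derivatives and products by the axioms.
Admissibility passes to derivatives by sesquilinearity, and to products because
\begin{align*}
\{ad_\lambda\{b_\mu c\}\}&=\{a_{\lambda+\partial}\{b_\mu c\}\}_\to d+(a\leftrightarrow d)\,,\\
\{a_\lambda\{bd_\mu c\}\}&=\{a_\lambda\{b_{\mu+\partial}c\}\}_\to d
+\{b_{\lambda+\mu+\partial}c\}_\to\{a_\lambda d\}+(b\leftrightarrow d)\,,\\
\{a_\lambda\{b_\mu cd\}\}&=\{a_\lambda\{b_\mu c\}\}d+\{b_\mu c\}\{a_\lambda d\}+(c\leftrightarrow d)\,.
\end{align*}
Finally, $\Jac_{\lambda,\mu}(a,b,c)$ is a sesquilinear derivation in $c$, and skewsymmetry gives
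$$
\Jac_{\lambda,\mu}(a,b,c)=-\Jac_{\mu,\lambda}(b,a,c)=-\Jac_{\lambda,-\lambda-\mu-\partial}(a,c,b)\,.
$$
So its vanishing passes from generators to differential polynomials.
All three properties extend to $\mc V$ by continuity.
\end{proof}

\subsection{Odd test functions}

Let $\mc W=\mc V[x,y,y',y'',\dots]$, where $\partial x=1$ and $y$ is a new differential variable.
We use two differential superalgebras, labelled by $n=2,3$:
$$
\begin{array}{lll}
n=2:&\mc K=\mc W((\lambda^{-1}))\otimes\Lambda(\theta_1,\theta_2)\,,&(\lambda_1,\lambda_2)=(\lambda,-\lambda)\,,\\[2pt]
n=3:&\mc K=\mc W_{\lambda,\mu}\otimes\Lambda(\theta_1,\theta_2,\theta_3)\,,&
(\lambda_1,\lambda_2,\lambda_3)=(\lambda,\mu,-\lambda-\mu)\,.
\end{array}
$$
Here the $\theta_i$ anticommute and $\partial\theta_i=\lambda_i\theta_i$.
For elements of $\mc K$ and operators over it, \emph{degree} means the degree in the $\theta_i$.
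The derivation $\partial$ is invertible in the degrees $0<d<n$,
where it acts as $\pm\lambda_i+\partial$ on the coefficients.
In degree $n$ we let $\int$ be the quotient map modulo total derivatives.
Applying $\frac{\delta}{\delta y}$ coefficientwise shows that, for $g$ of degree $0$ not involving $y$,
\begin{equation}\label{eq:nondeg}
\textstyle\int\theta_1\cdots\theta_n\,y\,g=0\quad\Longrightarrow\quad g=0\,.
\end{equation}

Put $\mc A=\mc K\otimes A$ and $\mf g=\mc A((\partial^{-1}))$.
For $Y\in\mf g$ of degree $n$ let $\langle Y\rangle=\int\Tr\Res Y$. This is a supertrace.
For $n=3$, one of any two factors of total degree $3$ is even,
so cyclic permutations under $\langle\,\cdot\,\rangle$ and $\int\Tr$ produce no signs.

Products of operators are denoted by $\circ$ or by juxtaposition.
The left and right actions of operators on $g\in\mc A$ are denoted by a dot:
$$
(a\partial^m)\cdot g=a\,\partial^m(g)\,,\qquad g\cdot(a\partial^m)=(-\partial)^m(ga)\,.
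$$
Differential operators act in all degrees.
The algebra $\mc W((\partial^{-1}))\otimes A$, which contains $L$, acts in the degrees $0<d<n$.
Integration by parts reads
\begin{equation}\label{eq:parts}
\textstyle\int\Tr\,(g\cdot Y)h=\int\Tr\, g\,(Y\cdot h)\,.
\end{equation}
We write $Y_+=\Pi_{\geq0}Y$ and $Y_-=\Pi_{<0}Y$. For a differential operator $Y$ we have
\begin{equation}\label{eq:minus}
(Y\circ g\,\partial^{-1})_-=(Y\cdot g)\partial^{-1}\,,\qquad
(\partial^{-1}\circ g\,Y)_-=\partial^{-1}\circ(g\cdot Y)\,.
\end{equation}

\subsection{The PVA axioms in terms of test operators}

We encode the brackets of the generators in the operator $H$ on the degree $1$ part of $\mf g$ given by
\begin{equation}\label{eq:H}
H(\partial^p\circ gE_\alpha)
=\sum_{q,\gamma}\big(\{{u_{p,\alpha}}_{\,\partial}\,u_{q,\gamma}\}_\to g\big)\partial^{-q-1}E^\gamma\,.
\end{equation}
The brackets are recovered by taking $g=\theta_1$.

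Let $\eta_i=\theta_i$ for $i<n$, and $\eta_n=\theta_ny$.
A \emph{test operator} is a sum $X=X_1+\dots+X_n$ with
$$
X_i=\sum_{p\leq p_0,\,\alpha}\partial^p\circ\xi_{i,p,\alpha}E_\alpha\,,
\qquad\xi_{i,p,\alpha}\in\mb F((\partial^{-1}))\cdot\eta_i\,.
$$
Let $n=3$, and extend a given continuous bracket to $\mc W$ with $x,y$ central.
A test operator defines the odd derivations
$D_ib=\sum_{p,\alpha}\{{u_{p,\alpha}}_{\,\partial}\,b\}_\to\xi_{i,p,\alpha}$ on $\mc W$.
Their sum $D$ commutes with $\partial$, and $DL=H(X)$.

We need to apply $D$ a second time.
Let $g=\sum_jg_j\theta_j$ with $g_j\in\mc W((\lambda_j^{-1}))\otimes A$.
For $i\neq j$, applying $D_i$ to the coefficients of $g_j$ gives an element of
$\mc W((\lambda_i^{-1}))((\lambda_j^{-1}))\theta_i\otimes A$.
We call $g$ \emph{admissible} if each of these is the expansion of an element of $\mc A$,
and in this case we put
$$
Dg=\sum_{i\neq j}(D_ig_j)\theta_j\in\mc A\,.
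$$
The coefficients of $X$ are admissible, and $DX=0$.
Admissible elements are stable under multiplication by $\mc W\otimes A$, and $D$ obeys the graded Leibniz rule.
They are also stable under the action of $\mb F((\partial^{-1}))$, which commutes with $D$.

\begin{lemma}\label{lem:test}
\begin{enumerate}[(a)]
\item Let $n=2$. Skewsymmetry holds on the generators if
$\langle X_1H(X_2)\rangle+\langle H(X_1)X_2\rangle=0$ for all test operators.
\item Let $n=3$. Assume that the bracket is continuous and skewsymmetric, and that
$H(X)$ has admissible coefficients for every test operator $X$.
Then the bracket is admissible. It is a PVA structure if and only if
$$
J(X):=\langle X\,D(H(X))\rangle
$$
vanishes for all test operators.
\end{enumerate}
\end{lemma}
\begin{proof}
By multilinearity we may take $X_i=\partial^{p_i}\circ\xi_iE_{\alpha_i}$. Put $a_i=u_{p_i,\alpha_i}$.
For $\xi_i=\eta_i$ the expression in (a) equals
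$\int\theta_1\theta_2\,y\,(\{{a_2}_{-\lambda-\partial}a_1\}+\{{a_1}_\lambda a_2\})$,
so (a) follows from \eqref{eq:nondeg}.

In (b), the choice $\xi_i=\eta_i$ and $(i,j)=(1,2)$ in the definition of admissible elements gives
$\{{a_1}_\lambda\{{a_2}_\mu a_3\}\}\in\mc V_{\lambda,\mu}$.
By Lemma \ref{lem:gen} the bracket is admissible.
Next, $J(X)=\sum\int\xi_l\,D_iD_ja_l$, summed over the permutations $(i,j,l)$ of $(1,2,3)$.
We move all derivatives off $\xi_3$ and get
$$
J(X)=\int\xi_1\xi_2\xi_3\sum\sign(i,j,l)\,
\{{a_i}_{\lambda_i}\{{a_j}_{\lambda_j}a_l\}\}\Big|_{\lambda_3=-\lambda-\mu-\partial}\,,
$$
where $\partial$ acts on the coefficients of the double bracket.
By skewsymmetry of the inner bracket, the two terms with the same $i$ are equal.
By skewsymmetry of the outer bracket, the term $(3,1,2)$ is $-\{\{{a_1}_\lambda a_2\}_{\lambda+\mu}a_3\}$.
Hence $J(X)=2\int\xi_1\xi_2\xi_3\Jac_{\lambda,\mu}(a_1,a_2,a_3)$.
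We conclude by \eqref{eq:nondeg} and Lemma \ref{lem:gen}.
\end{proof}

\section{The corrected AOR brackets and their compatibility}\label{sec:main}

From now on $k\in\{0,1,2\}$, and $A$ is commutative if $k=2$.

\subsection{The space $\mf m$}

Let $\mf g_{\geq m}$ and $\mf g_{<m}$ be the images of $\Pi_{\geq m}$ and $\Pi_{<m}$, and put
$\mf m=\partial^{-k}\circ\mf g_{\geq0}$. We have two decompositions
$$
\mf g=\mf g_{\geq k}\oplus\mf g_{<k}=\mf m\oplus\mf g_{<-k}\,,
\qquad\langle\mf g_{\geq k}\,\mf m\rangle=\langle\mf g_{<k}\,\mf g_{<-k}\rangle=0\,.
$$
The projection on $\mf m$ is $\Pi_{\mf m}Y=\partial^{-k}\circ(\partial^k\circ Y)_+$.
It is the adjoint of $\Pi_{<k}$.

Let $\phi$ be the empty row, the row $(1)$ or the row $(1,x)$, for $k=0,1,2$ respectively.
Since $\partial^{-2}=x\partial^{-1}-\partial^{-1}\circ x$, each $Z\in\mf m$ is uniquely of the form
$$
Z=Z_++\phi\,\partial^{-1}\circ\psi(Z)\,,
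$$
where $\psi(Z)$ is a column of $k$ elements of $\mc A$.
We let $Z$ act factor by factor:
$$
Z\cdot g=Z_+\cdot g+\phi\,\partial^{-1}(\psi(Z)g)\,,\qquad
g\cdot Z=g\cdot Z_+-\partial^{-1}(g\phi)\,\psi(Z)\,.
$$
This makes sense whenever $\partial^{-1}$ falls on an element of degree $0<d<n$.
Formula \eqref{eq:parts} still holds, and
\begin{equation}\label{eq:dk}
\partial^k(Z\cdot g)=(\partial^k\circ Z)\cdot g\,.
\end{equation}
For $Z$ of degree $0<d<n$ we define the row $\chi(Z)=Z\cdot\phi$.

Explicitly, let $k=2$ and write
$$
Z=\Pi_{\geq2}Z+Z_{[1]}\partial+Z_{[0]}+\partial^{-1}\circ Z_{[-1]}+\partial^{-2}\circ Z_{[-2]}\,.
$$
Then $\psi(Z)=(Z_{[-1]}-xZ_{[-2]},\,Z_{[-2]})^t$ and $\chi(Z)=(\chi_0,\,x\chi_0+\chi_1)$, where
\begin{equation}\label{eq:chi}
\begin{split}
\chi_0(Z)&=Z_{[0]}+\partial^{-1}(Z_{[-1]})+\partial^{-2}(Z_{[-2]})\,,\\
\chi_1(Z)&=Z_{[1]}-\partial^{-2}(Z_{[-1]})-2\partial^{-3}(Z_{[-2]})\,.
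\end{split}
\end{equation}
For $k=1$ we have $\psi(Z)=Z_{[-1]}$ and $\chi(Z)=Z_{[0]}+\partial^{-1}(Z_{[-1]})$.
In all cases, $\Pi_{\geq k}Z$, $\psi(Z)$ and $\chi(Z)$ can be prescribed freely, and together they determine $Z$.

On $k\times k$ matrices such as $\psi\chi$, the symbol $\Tr$ includes the matrix trace.

\begin{lemma}\label{lem:m}
\begin{enumerate}[(a)]
\item If $Y,Z\in\mf m$ have positive degrees with sum $n$, then
$$
\textstyle\langle YZ\rangle=\int\Tr\big(\psi(Y)\chi(Z)\big)+\int\Tr\big(\chi(Y)\psi(Z)\big)\,.
$$
\item If $n=3$ and $Z\in\mf m$ has degree $1$, then
$\langle Z^3\rangle=3\int\Tr\,\psi(Z)\,(Z\cdot\chi(Z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\omega_Z=\partial^{-1}(\psi(Z)\phi)$, so that $\chi(Z)=Z_+\cdot\phi+\phi\,\omega_Z$.
By \eqref{eq:minus} and \eqref{eq:parts},
$$
\textstyle\langle YZ\rangle=\langle Y_-Z_+\rangle+\langle Y_+Z_-\rangle
=\int\Tr\,\psi(Y)(Z_+\cdot\phi)+\int\Tr\,(Y_+\cdot\phi)\psi(Z)\,.
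$$
The right side of (a) exceeds this by $\int\Tr(\omega_Y'\omega_Z+\omega_Y\omega_Z')=0$.

For (b) write $\psi,\chi,\omega$ for $\psi(Z),\chi(Z),\omega_Z$.
The identity $\partial^{-1}\circ\omega'\partial^{-1}=\omega\partial^{-1}-\partial^{-1}\circ\omega$ gives
$Z_-^2=\phi\,\omega\,\partial^{-1}\circ\psi-\phi\,\partial^{-1}\circ\omega\psi$. Hence
$$
\textstyle\frac13\langle Z^3\rangle=\langle Z_+^2Z_-\rangle+\langle Z_+Z_-^2\rangle
=\int\Tr\,\psi\,(Z_+\cdot\chi)-\int\Tr\,\omega\psi\,(Z_+\cdot\phi)\,.
$$
On the other hand,
$$
\textstyle\int\Tr\,\psi\,(Z_-\cdot\chi)=-\int\Tr\,\omega\psi\chi
=-\int\Tr\,\omega\psi\,(Z_+\cdot\phi)-\int\Tr\,\omega\omega'\omega\,.
$$
The last integral is $\frac13\int(\Tr\omega^3)'=0$.
\end{proof}

\subsection{The operators $H_{v,f}$}

Fix $v(z)=c_1+c_2z+c_3z^2$ and $f(z)\in\mb F[z]$.
Let $\beta$ and $\Delta$ be as in \eqref{i:beta}, and put $F=f(L)$.

\begin{definition}\label{def:H}
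For $X\in\mf g$ of degree $1$ let $W=\Pi_{\mf m}[L,X]$, and let $U\in\mf m$ be determined by
\begin{equation}\label{eq:U}
\Pi_{\geq k}U=\Pi_{\geq k}\beta(X)\,,\qquad\psi(U)=\psi(W)\cdot F\,,\qquad\chi(U)=-F\cdot\chi(W)\,.
\end{equation}
We set
\begin{equation}\label{eq:Hvf}
H_{v,f}(X)=[L,U]-\beta(W)\,.
\end{equation}
\end{definition}

The variable $x$ drops out of \eqref{eq:U}.
Indeed, the operator $\dot F=F\circ x-xF$ does not involve $x$,
and for $k=2$ the last two conditions read
\begin{equation}\label{eq:Uexpl}
\begin{aligned}
U_{[-2]}&=W_{[-2]}\cdot F\,,&U_{[-1]}&=W_{[-1]}\cdot F+W_{[-2]}\cdot\dot F\,,\\
\chi_0(U)&=-F\cdot\chi_0(W)\,,\quad&\chi_1(U)&=-F\cdot\chi_1(W)-\dot F\cdot\chi_0(W)\,.
\end{aligned}
\end{equation}
So the coefficients of $H_{v,f}(X)$ are obtained from those of $X$
by pseudodifferential operators over $\mc V$.
Thus $H_{v,f}$ has the form \eqref{eq:H}, and it defines $\lambda$-brackets of the generators.
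It depends linearly on the pair $(v,f)$.

For $f=0$ we have $U=\Pi_{\geq k}\beta(X)$, which gives \eqref{i:AOR}.
For $R=R^{(k)}$ we have $R=2\Pi_{\geq k}-1$ and $R^*=1-2\Pi_{\mf m}$, so
$$
H_{v,0}(X)=\tfrac12[L,R\beta(X)]+\tfrac12\beta\big(R^*[L,X]\big)\,.
$$
For $v=(z+\epsilon)^2$ this is the operator of \cite[Sec.~5.4]{DSKV22},
whose generating series is the $\epsilon$-Adler identity.

\subsection{A quadratic extension of $\mf g$}

Adjoin to $\mf g$ an even central element $e$ with $e^2=\Delta$. For $\bZ=Y+eZ$ put
$$
\langle\bZ\rangle_e=\langle Z\rangle\,,\qquad\rho(\bZ)=YL-LY+\beta(Z)\,.
$$
Let $G=\frac12v'(L)=\frac{c_2}2+c_3L$. To $X$ of degree $1$ we attach
$$
\bQ=\beta(X)+e[L,X]\,.
$$

\begin{lemma}\label{lem:alg}
\begin{enumerate}[(a)]
\item We have $\rho(\bQ)=0$. For $\bZ$ of degree $n-1$,
$\langle X\rho(\bZ)\rangle=\langle\bQ\bZ\rangle_e$ and $\langle\rho(\bZ)X\rangle=\langle\bZ\bQ\rangle_e$.
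\item For every $\bZ=Y+eZ$ we have $(Y+GZ)\rho(\bZ)+\rho(\bZ)(Y-ZG)=\rho(\bZ^2)$.
\item If $n=3$, then $\langle\bQ^3\rangle_e=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\beta$ is selfadjoint and commutes with the skewadjoint map $[L,\cdot\,]$.

For (b) put $G_0=c_1+\frac{c_2}2L$, so that $\beta(Z)=ZG_0+LZG=G_0Z+GZL$. Then
\begin{gather*}
Y[Y,L]+[Y,L]Y=[Y^2,L]\,,\\
Y\beta(Z)-[Y,L]ZG=\beta(YZ)\,,\qquad\beta(Z)Y+GZ[Y,L]=\beta(ZY)\,,\\
GZ\beta(Z)-\beta(Z)ZG=GZ^2G_0-G_0Z^2G=\Delta[Z^2,L]\,.
\end{gather*}
The sum of these four identities is (b).

For (c), note that $c_3\bQ=(G-e)X(G+e)$.
By cyclicity, $c_3^3\langle\bQ^3\rangle_e=\langle(X(G^2-\Delta))^3\rangle_e$.
This is zero, since $e$ no longer occurs.
So (c) holds for $c_3\neq0$. It holds in general because $\langle\bQ^3\rangle_e$ is polynomial in $c_1,c_2,c_3$.
\end{proof}

With $U,W$ as in Definition \ref{def:H}, we decompose
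\begin{equation}\label{eq:split}
\bQ=\bU+\bS\,,\qquad\bU=U+eW\,,\qquad\bS=S+eT\,,\qquad S\in\mf g_{<k}\,,\ T\in\mf g_{<-k}\,.
\end{equation}
By Lemma \ref{lem:alg}(a), the operator $H=H_{v,f}$ has the two expressions
\begin{equation}\label{eq:two}
H(X)=\rho(-\bU)=\rho(\bS)=[S,L]+\beta(T)\,.
\end{equation}

\subsection{Continuity, skewsymmetry and admissibility}

\begin{proposition}\label{prop:skew}
For all $v$ and $f$, the operator $H_{v,f}$ defines a continuous skewsymmetric non-local
$\lambda$-bracket on $\mc V$.
\end{proposition}
\begin{proof}
Let $n=2$. We mark the objects attached to $X_i$ by the index $i$,
and put $\psi_i=\psi(W_i)$, $\chi^i=\chi(W_i)$.
We have $\langle\bQ_1\bQ_2\rangle_e=\langle X_1\rho(\bQ_2)\rangle=0$,
and $\langle\bS_1\bS_2\rangle_e=0$ by \eqref{eq:split}.
Hence Lemma \ref{lem:alg}(a) and \eqref{eq:two} give
$$
\langle X_1H(X_2)\rangle+\langle H(X_1)X_2\rangle
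=\langle\bQ_1\bS_2+\bS_1\bQ_2\rangle_e=-\langle\bU_1\bU_2\rangle_e\,.
$$
By Lemma \ref{lem:m}(a),
\begin{align*}
\langle\bU_1\bU_2\rangle_e=\langle U_1W_2+W_1U_2\rangle
={}&\textstyle\int\Tr\big((\psi_1\cdot F)\chi^2-\psi_1(F\cdot\chi^2)\big)\\
&+\textstyle\int\Tr\big(\chi^1(\psi_2\cdot F)-(F\cdot\chi^1)\psi_2\big)\,.
\end{align*}
Both integrals vanish by \eqref{eq:parts}.
By Lemma \ref{lem:test}(a), skewsymmetry holds on the generators.

By \eqref{eq:two}, the order of $\pi_NH(X)$ is bounded in terms of $N$ alone.
So $\pi_N\{{u_{p,\alpha}}_\lambda u_{q,\gamma}\}=0$ for $q\ll0$, uniformly in $p$.
By skewsymmetry the same holds for $p\ll0$, uniformly in $q$. Now apply Lemma \ref{lem:gen}.
\end{proof}

For the rest of this section $n=3$ and $X$ is a test operator.
A product of factors $L$, $U$, $W$ will always act on functions factor by factor.
This applies in particular to $DL=LU-UL-\beta(W)$.

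\begin{proposition}\label{prop:adm}
If $g$ is admissible, then so are $L\cdot g$ and $g\cdot L$, and
\begin{equation}\label{eq:leib}
D(L\cdot g)=(DL)\cdot g+L\cdot Dg\,,\qquad D(g\cdot L)=(Dg)\cdot L-g\cdot(DL)\,.
\end{equation}
The coefficients of $W$, $U$ and $H_{v,f}(X)$ are admissible.
\end{proposition}
\begin{proof}
Fix $i\neq j$, take $g=g_j\theta_j$, and put $\mc R=\mc W((\lambda_i^{-1}))\otimes\Lambda(\theta_i)\otimes A$.
The space $\mc M=\mc R((\lambda_j^{-1}))\theta_j$ is a left module and a right module over
$\mc R((\partial^{-1}))$. This is the usual symbol calculus, with $\lambda_j$ as the symbol variable.
Since $D_i$ acts on coefficients and commutes with $\partial$,
the identities \eqref{eq:leib} hold in $\mc M$ with $D_i$ in place of $D$.

The operator $D_iL=H(X_i)$ is a finite sum of products of $L$, $\partial^{\pm1}$ and elements of $\mc R$.
As $\mc M$ is a module, these products act factor by factor.
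Each factor also acts on the parts of $\mc A$ of degrees $1$ and $2$ that occur here,
and this action commutes with expansion in the domain $|\lambda_j|>|\lambda_i|$.
So the right sides of \eqref{eq:leib} are expansions of elements of $\mc A$. This proves the first claim.

The coefficients of $W$ and $\beta(X)$ are $\mc W\otimes A$-combinations of derivatives of the coefficients of $X$.
So they are admissible, and hence so are $\psi(W)$ and $\chi(W)$.
By the first claim, $\psi(U)$ and $\chi(U)$ are admissible.
The same then holds for the coefficients of $U$ and of $H_{v,f}(X)$.
\end{proof}

\subsection{The Jacobi identity}

The next proposition does not use the last two conditions in \eqref{eq:U}.

\begin{proposition}\label{prop:CS}
Suppose that $H(X)=[L,U]-\beta(W)$ defines a continuous skewsymmetric bracket,
where $W=\Pi_{\mf m}[L,X]$, the operator $U$ has admissible coefficients, and $\beta(X)-U\in\mf g_{<k}$.
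Then
\begin{equation}\label{eq:CS}
J(X)=-\big\langle\bU\,D\bU+\tfrac23\bU^3\big\rangle_e\,.
\end{equation}
\end{proposition}
\begin{proof}
The hypotheses give \eqref{eq:split} and \eqref{eq:two}.
For $\bZ=Y+eZ$ of degree $1$ with admissible coefficients, the Leibniz rule gives
$$
D\rho(\bZ)=\rho(D\bZ)-(Y+GZ)\,DL-DL\,(Y-ZG)\,.
$$
Take $\bZ=-\bU$, so that $DL=\rho(\bZ)$.
By Lemma \ref{lem:alg}(b) we get $D(H(X))=-\rho(D\bU+\bU^2)$. Therefore
\begin{equation}\label{eq:CS1}
-J(X)=\langle\bQ\,D\bU\rangle_e+\langle\bQ\bU^2\rangle_e\,.
\end{equation}
Next, $D\bQ=DL\,X(G+e)-(G-e)X\,DL$.
We use cyclicity, and then Lemma \ref{lem:alg}(b) with $DL=\rho(\bS)$:
\begin{equation}\label{eq:CS2}
\langle\bS\,D\bQ\rangle_e=\big\langle X\big((S+GT)DL+DL(S-TG)\big)\big\rangle
=\langle X\rho(\bS^2)\rangle=\langle\bQ\bS^2\rangle_e\,.
\end{equation}

We have $S^2\in\mf g_{<k}$. This is clear for $k\leq1$.
For $k=2$ the coefficient of $\partial$ in $S$ is odd and $A$ is commutative, so its square is zero.
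A count of orders now gives
$$
\langle\bS^3\rangle_e=3\langle S^2T\rangle+\Delta\langle T^3\rangle=0\,,\qquad
\langle\bS\,D\bS\rangle_e=\langle S\,DT+T\,DS\rangle=0\,.
$$
Together with \eqref{eq:CS2}, this gives $\langle\bS\,D\bU\rangle_e=\langle\bU\bS^2\rangle_e$.
So \eqref{eq:CS1} becomes
$$
-J(X)=\langle\bU\,D\bU\rangle_e+\langle\bU^3\rangle_e+\langle\bU\bS^2+\bU^2\bS\rangle_e\,.
$$
By Lemma \ref{lem:alg}(c),
$0=\langle\bQ^3\rangle_e=\langle\bU^3\rangle_e+3\langle\bU\bS^2+\bU^2\bS\rangle_e$,
and \eqref{eq:CS} follows.
\end{proof}

Introduce the polynomial
\begin{equation}\label{eq:K}
K(z_1,z_2)=\frac{f(z_1)-f(z_2)}{z_1-z_2}\Big(c_1+\frac{c_2}2(z_1+z_2)+c_3z_1z_2\Big)-f(z_1)f(z_2)+\Delta\,.
\end{equation}
If $K=\sum K_{ij}z_1^iz_2^j$, we write $K(W)=\sum K_{ij}L^iWL^j$.

\begin{proposition}\label{prop:jac}
For $H=H_{v,f}$, $\psi=\psi(W)$ and $\chi=\chi(W)$, we have
\begin{equation}\label{eq:jac}
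\textstyle J(X)=-2\int\Tr\,\psi\,\big(K(W)\cdot\chi\big)\,.
\end{equation}
\end{proposition}
\begin{proof}
The derivation $D$ preserves $\mf m$ and commutes with the maps $\psi(\cdot)$ and $\chi(\cdot)$.
By Lemma \ref{lem:m}(a),
\begin{align*}
\langle\bU\,D\bU\rangle_e=\langle U\,DW+W\,DU\rangle
={}&\textstyle\int\Tr\big((\psi\cdot F)D\chi-\psi\,D(F\cdot\chi)\big)\\
&+\textstyle\int\Tr\big(D(\psi\cdot F)\,\chi-D\psi\,(F\cdot\chi)\big)\,.
\end{align*}
By \eqref{eq:leib} and \eqref{eq:parts}, each of the two integrals equals $-\int\Tr\psi\,(DF\cdot\chi)$.
Here $DF$ is computed from $DL$ by the Leibniz rule.

Lemma \ref{lem:m}(b) remains valid after the extension of scalars to $\mb F\oplus\mb Fe$.
We have $\psi(\bU)=\psi\cdot(F+e)$ and $\chi(\bU)=(e-F)\cdot\chi$.
Taking the coefficient of $e$ in $(F+e)(U+eW)(e-F)$, we obtain
$$
\textstyle\frac13\langle\bU^3\rangle_e=\int\Tr\,\psi\,\big((FU-UF-FWF+\Delta W)\cdot\chi\big)\,.
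$$
Finally, $DL=[L,U]-\beta(W)$ gives $FU-UF-DF-FWF+\Delta W=K(W)$.
This is an identity of non-commutative polynomials in $L,U,W$,
so it is respected by the factor by factor action.
Substitution in \eqref{eq:CS} gives \eqref{eq:jac}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\in\{0,1,2\}$, with $A$ commutative if $k=2$.
\begin{enumerate}[(a)]
\item The operators $H_1=H_{1,0}$, $H_2=H_{z,\frac12}$ and $H_3=H_{z^2,z}$
define compatible PVA structures on $\mc V$: each of their linear combinations is a PVA structure.
The first one is the linear AOR bracket of $R^{(k)}$.
\item Let $k=1$ or $2$. Then $H_{v,f}$ is a PVA structure if and only if $vf'=f^2-\Delta$.
This happens exactly when $f=\frac12v'$, or when $f$ is a constant with $f^2=\Delta$.
\item Let $k=1$ or $2$. Two compatible PVA structures in the span of the three AOR brackets are proportional.
\end{enumerate}
\end{theorem}
\begin{proof}
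By Propositions \ref{prop:skew} and \ref{prop:adm} and Lemma \ref{lem:test}(b),
$H_{v,f}$ is a PVA structure if and only if \eqref{eq:jac} vanishes for all test operators.
For $f=\frac12v'$ the divided difference in \eqref{eq:K} is $c_3$, and expanding gives $K=0$.
Since $H_{v,v'/2}=c_1H_1+c_2H_2+c_3H_3$, this proves (a).

For (b), note that $K(z,z)=vf'-f^2+\Delta$. Suppose first that this polynomial is zero.
If $f$ is constant, then $f^2=\Delta$ and $K=0$.
If $f$ has degree $d\geq1$, then $2d\leq d+1$, so $f=az+b$ with $a\neq0$.
Comparing the coefficients of $z^2$ and $z$ gives $a=c_3$ and $2b=c_2$.
Thus $f=\frac12v'$, and again $K=0$.

Suppose next that $K(\epsilon,\epsilon)\neq0$ for some $\epsilon\in\mb F$.
The right side of \eqref{eq:jac} does not involve $D$.
So we may specialize it to $L=\epsilon+\tau\partial$, $\tau\in\mb F$,
by a homomorphism of differential algebras $\mc V\to\mb F$.
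Choose $E\in A$ with $\Tr E\neq0$, and choose the test operator $X$ so that
\begin{equation}\label{eq:W0}
[\partial,X]=W^0:=\theta_1\partial+\theta_2+\partial^{-1}\circ\eta_3E\,.
\end{equation}
Since $k\geq1$, we have $W^0\in\mf m$ and $W=\tau W^0$.
Only the third summand of $W^0$ contributes to $\psi(W^0)$, and $\phi\,\psi(W^0)=\eta_3E$.
Moreover $(\theta_1\partial+\theta_2)^2=\mu\theta_1\theta_2$.
So \eqref{eq:jac} is a polynomial in $\tau$ in which $\tau^3$ has the coefficient
$$
\textstyle-2K(\epsilon,\epsilon)\Tr(E)\int\mu\,\theta_1\theta_2\theta_3\,y\,.
$$
This is non-zero by \eqref{eq:nondeg}, so the Jacobi identity fails.

By (b), $H_{v,0}$ is a PVA structure only when $\Delta=0$.
The quadratic form $\Delta$ in $c_1,c_2,c_3$ is non-degenerate, so it vanishes on no plane. This gives (c).
\end{proof}

\section{Uniqueness of the quadratic bracket for $R=R^{(2)}$}\label{sec:unique}

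In this section $k=2$, $A=\mb F$ and $v(z)=z$, so that $\Delta=\frac14$.
Choose $r_{pq}(\lambda)\in\mb F((\lambda^{-1}))$ for $p,q\geq-2$, with $r_{pq}(\lambda)=-r_{qp}(-\lambda)$.
In the degrees $0<d<n$, these series define a skewadjoint map
$$
r:\mf m\to\mf g_{<2}\,,\qquad r(\partial^p\circ g)=\sum_{q\geq-2}(r_{pq}(\partial)\cdot g)\,\partial^{-q-1}\,.
$$
We consider the operators
\begin{equation}\label{eq:Hr}
H^r(X)=H_{z,0}(X)+[L,r(W)]\,.
\end{equation}
Suris' quadratic brackets \cite{Sur93} attached to a given $R$-matrix differ from the one of \cite{OR89}
by a term $[L,r([L,X])]$, with $r$ skewadjoint and independent of $L$; see \cite[Eq.~(2.39)]{BS09}.
Our bound on the order of $r(W)$ says that the order of $H^r(X)$ does not exceed that of $L$.
Its necessity for this is seen at $L=\partial$.
The operators $H_{z,f}$ with constant $f$ belong to the family \eqref{eq:Hr}.

\begin{theorem}\label{thm:unique}
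The only PVA structures of the form \eqref{eq:Hr} are $H_{z,\frac12}$ and $H_{z,-\frac12}$.
Neither of them is local.
\end{theorem}
\begin{proof}
Both are PVA structures by Theorem \ref{thm:main}.
Conversely, put $U=\Pi_{\geq2}\beta(X)+r(W)$.
The bracket $H^r$ is skewsymmetric because $r$ is skewadjoint.
It is continuous by the argument in Proposition \ref{prop:skew}.
The operator $U$ has admissible coefficients, and $D$ commutes with $r$.
So Proposition \ref{prop:CS} applies, and
$\langle\bU\,D\bU\rangle_e=\langle r(W)DW+W\,r(DW)\rangle=0$.
Hence, if $H^r$ is a PVA structure, then
\begin{equation}\label{eq:cube}
\langle\bU^3\rangle_e=3\langle U^2W\rangle+\tfrac14\langle W^3\rangle=0
\end{equation}
for all test operators and all specializations of $L$.

\emph{Step 1: $r$ is equivariant.}
Take $L=1+\partial^{-6}$ and $X_1=\theta_1a(\partial)$, where $a(z)=z^2$ or $z^3$.
Then $W_1=0$ and $U_1=X_1$.
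On the symbol of $X_j$, the map $[L,\cdot\,]$ acts as $(z+\partial)^{-6}-z^{-6}$, which is invertible.
So $W_2$ and $W_3$ can be the components of an arbitrary test operator in $\mf m$.

Write $[X_1,Z]=X_1Z+ZX_1$ for odd $Z$. This operation preserves both $\mf g_{\geq2}$ and $\mf m$.
Since $\langle\mf g_{\geq2}\,\mf m\rangle=0$, equation \eqref{eq:cube} reduces to
$$
0=\langle[X_1,r(W_2)]W_3\rangle+\langle[X_1,r(W_3)]W_2\rangle
=\big\langle\big([X_1,r(W_2)]-r([X_1,W_2])\big)W_3\big\rangle\,.
$$
By \eqref{eq:nondeg}, $r([X_1,W_2])-[X_1,r(W_2)]$ lies in $\mf g_{\geq2}$.

We pass to symbols. Let $\mb L=\mb F((\mu^{-1}))$.
Write $W_2=\theta_2b(\partial)$ with $b\in(z+\mu)^{-2}\mb L[z]$, and $r(W_2)=\theta_2\,(r_\mu b)(\partial)$.
Let $\equiv$ denote equality modulo the powers $z^m$, $m\geq2$. We have shown that
\begin{equation}\label{eq:equiv}
r_{\lambda+\mu}\big(a(z+\mu)b(z)-a(z)b(z+\lambda)\big)
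\equiv a(z+\mu)(r_\mu b)(z)-a(z)(r_\mu b)(z+\lambda)\,.
\end{equation}

\emph{Step 2: solution of \eqref{eq:equiv}.}
After expansion in the domain $|\mu|>|\lambda|$, no negative power of $\lambda$ occurs, so we may set $\lambda=0$.
With $a=z^2$ this gives $r_\mu(zb)\equiv z\,r_\mu b$. Hence
$$
r_\mu b\equiv\sigma_\mu b\,,\qquad\text{where }\ \sigma_\mu(z)=(z+\mu)^2\,r_\mu\big((z+\mu)^{-2}\big)\,.
$$
The series $\sigma_\mu$ has order at most $3$ in $z$.
Now take $b=(z+\mu)^{-2}$ and $a=z^{2+j}$, $j=0,1$.
Then \eqref{eq:equiv} reads $(z+\mu)^j\delta_1\equiv z^j\delta_2$, where
$$
\delta_1=\sigma_{\lambda+\mu}(z)-\sigma_\mu(z)\,,\qquad
\delta_2=z^2(z+\lambda+\mu)^{-2}\big(\sigma_{\lambda+\mu}(z)-\sigma_\mu(z+\lambda)\big)\,.
$$
It follows that $\delta_1\equiv\delta_2\equiv0$.
So $\sigma_\mu(z)-\sigma_\mu(z+\lambda)$ is a polynomial in $z$, which forces $\sigma_\mu$ to be a polynomial.
Since $\delta_1\equiv0$, its coefficients of $z^0$ and $z^1$ do not depend on $\mu$.
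Thus $\sigma_\mu\equiv-\kappa$ for some $\kappa(z)=\kappa_0+\kappa_1z\in\mb F[z]$.

We have $r_{pq}(\mu)=\Res_z\sigma_\mu(z)(z+\mu)^pz^q$. So the skewadjointness of $r$ says that
$$
\Res_z\big(\sigma_\mu(z)+\sigma_{-\mu}(z+\mu)\big)(z+\mu)^pz^q=0\qquad(p,q\geq-2)\,.
$$
Hence $\sigma_\mu(z)+\sigma_{-\mu}(z+\mu)$ is divisible by $z^2(z+\mu)^2$.
In particular $\sigma_\mu(z)-\kappa(z+\mu)$ is divisible by $(z+\mu)^2$.
Replace $\mu$ by $\partial$ acting on the coefficients of $W$.
The two congruences for $\sigma_\mu$ become
$$
r(W)-\kappa(\partial)\circ W\in\mf g_{\geq0}\,,\qquad r(W)+W\circ\kappa(\partial)\in\mf m\circ\partial^2\,.
$$
Let $B=\left(\begin{smallmatrix}\kappa_0&\kappa_1\\0&\kappa_0\end{smallmatrix}\right)$,
so that $\kappa(\partial)\cdot\phi=\phi B$.
By \eqref{eq:minus} and \eqref{eq:dk}, we get $U\in\mf m$ and
$$
\psi(U)=B\,\psi(W)\,,\qquad\chi(U)=-\chi(W)B\,.
$$

\emph{Step 3: the value of $B$.}
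By Lemma \ref{lem:m}(b), equation \eqref{eq:cube} now reads
$$
\textstyle\int\Tr\,\big(\frac14-B^2\big)\psi(W)\,(W\cdot\chi(W))=0\,.
$$
Take $L=\partial$ and $W=\theta_1\partial+\theta_2+\partial^{-j}\circ\eta_3$, as in \eqref{eq:W0}.
The left side is $\int\mu\,\theta_1\theta_2\theta_3\,y$
multiplied by $\frac14-\kappa_0^2$ for $j=1$, and by $-2\kappa_0\kappa_1$ for $j=2$.
So $B=\pm\frac12$, that is, $H^r=H_{z,\pm\frac12}$.

\emph{Step 4: non-locality.}
Let $f=\pm\frac12$, $L=\partial$ and $X=\partial^{-2}\circ\theta_1$.
Then $W=\lambda X$, and \eqref{eq:chi}, \eqref{eq:Uexpl} give $U_{[1]}=4f\lambda^{-2}\theta_1$.
So the coefficient of $\partial$ in $H_{z,f}(X)$ is $\pm2\lambda^{-1}\theta_1$,
which is not polynomial in $\lambda$.
\end{proof}

\section{Hamiltonian equations and reductions}\label{sec:ham}

For $m\geq1$ let $h_m=-\frac1m\Tr\Res L^m$, as in \cite{DSKV22}.
The differential of $\int h_m$ is $dh_m=-L^{m-1}$.
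All non-local operations in $H_{v,f}(X)$ are applied to the coefficients of $W$.
If $X$ commutes with $L$, these coefficients vanish.
So $H_{v,f}(X)$ is defined for such $X\in\mc V((\partial^{-1}))\otimes A$,
with the usual convention that a non-local operator sends $0$ to $0$.

We say that a PVA structure \emph{restricts} to a set of Lax operators
if the closed differential ideal $I$ defining the set satisfies
$\{\mc V_\lambda I\}\subset I((\lambda^{-1}))$.
The quotient $\mc V/I$ then inherits the structure, and compatible structures remain compatible.

\begin{theorem}\label{thm:ham}
Let $H_1,H_2,H_3$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item The functionals $\int h_m$ are in involution for the three structures, and for $m\geq2$
\begin{equation}\label{eq:LM}
\frac{dL}{dt_m}:=[\Pi_{\geq k}L^m,L]=H_1(dh_{m+1})=H_2(dh_m)=H_3(dh_{m-1})\,.
\end{equation}
\item On operators of order at most $N$, the structure $H_2$ always restricts,
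$H_1$ restricts if $N\geq-k-1$, and $H_3$ restricts if $N\leq k+1$.
\item If $k=1$, all three structures restrict to the monic operators of order $1$.
\item All three structures restrict to the operators with $(\partial^k\circ L)_-=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $X=dh_m$ we have $W=0$ and $U=-\Pi_{\geq k}(v(L)L^{m-1})$. This gives \eqref{eq:LM}.
Involutivity follows from $\int\Tr\Res(L^{l-1}[L,U])=0$ for $l\geq1$.

For (b) and (c) we use \eqref{eq:two}.
If $L$ has order at most $N$, then so does $[S,L]$; for $k=2$ this uses the commutativity of $A$.
The operators $T$, $LT+TL$ and $LTL$ have orders at most $-k-1$, $N-k-1$ and $2N-k-1$. This proves (b).
If $k=1$ and $L$ is monic of order $1$, then $[S,L]$ and $\beta(T)$ have order at most $0$. This proves (c).

The ideal in (d) is generated by the elements $a=\Tr\Res(E_\alpha\partial^m\circ L)$, $m\geq k$.
By sesquilinearity, $\theta_1\{a_\lambda L\}=H(X)$ for $X=\theta_1E_\alpha\partial^m$.
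By skewsymmetry, it is enough to show that $H(X)=0$ when $L\in\mf m$.

In that case $XL$ is a differential operator, and $LX$ and $LXL$ lie in $\mf m$. Thus $W=[L,X]$.
We have $\psi(X)=\psi(XL)=0$ and $\chi(X)=0$, and \eqref{eq:dk} gives $\chi(LX)=0$.
Hence $\psi(LX)=\psi(W)$ and $\chi(XL)=-\chi(W)$.
By \eqref{eq:minus} and \eqref{eq:dk},
$$
\psi(LXL)=\psi(L)\cdot(XL)=\psi(LX)\cdot L\,,\qquad\chi(LXL)=L\cdot\chi(XL)\,.
$$
Therefore $\psi(\beta(X))=\psi(W)\cdot G$ and $\chi(\beta(X))=-G\cdot\chi(W)$.
For $f=\frac12v'$ this means that $U=\beta(X)$.
So $H(X)=[L,\beta(X)]-\beta([L,X])=0$.
\end{proof}

\section{Examples: the modified KP and Harry Dym hierarchies}\label{sec:exa}

By Theorems \ref{thm:main} and \ref{thm:ham}, the hierarchy \eqref{eq:LM} is tri-Hamiltonian for
$$
\begin{array}{lll}
k=1:&L=\partial+a_0+a_{-1}\partial^{-1}+\cdots&(A\text{-valued modified KP})\,,\\[2pt]
k=2:&L=a_1\partial+a_0+a_{-1}\partial^{-1}+\cdots&(\text{Harry Dym})\,.
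\end{array}
$$
The finite-field Lax operators of \cite{Kup85,KO93} have the form
$$
L=a_N\partial^N+\dots+a_0+\partial^{-1}\circ a_{-1}+\dots+\partial^{-k}\circ a_{-k}\,.
$$
For them the hierarchy is bi-Hamiltonian for every $N\geq0$, and tri-Hamiltonian for $N\leq k+1$.

The quadratic structure has a closed form.
For $v=z$ and $f=\frac12$, the last two conditions in \eqref{eq:U} say that
$\psi(U-\frac12W)=0$ and $\chi(U+\frac12W)=0$.
Hence $U-\frac12W=(XL)_+-C$ and $U+\frac12W=(LX)_++W_--C$,
where $C$ is the differential operator of order less than $k$ with $C\cdot\phi=((LX)_++W_-)\cdot\phi$.
This gives
\begin{equation}\label{eq:H2}
H_2(X)=L(XL)_+-(LX)_+L-W_-L-[L,C]\,.
\end{equation}

\begin{example}
Let $k=2$. Put $w_j=\Res(\partial^{j-1}\circ[L,X])$ for $j=1,2$.
Then \eqref{eq:H2} holds with $W_-=\partial^{-1}\circ w_1+\partial^{-2}\circ w_2$ and
$$
C=\big((LX)_{[1]}-\partial^{-2}(w_1)-2\partial^{-3}(w_2)\big)\partial
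+(LX)_{[0]}+\partial^{-1}(w_1)+\partial^{-2}(w_2)\,.
$$
This is the second Hamiltonian structure of the Harry Dym hierarchy.

The smallest reduction is $L=\partial^{-2}\circ w$, with $A=\mb F$. Put $M=w\partial+\partial\circ w$.
For $X=b\partial$ we find $W=-\partial^{-2}\circ(M\cdot b)$, and the variation of $w$ is $-M\cdot U_{[1]}$.
Formulas \eqref{eq:chi} and \eqref{eq:Uexpl} give
$$
H_1=M\,,\qquad H_2=2M\partial^{-3}M\,,\qquad H_3=4M\partial^{-3}M\partial^{-3}M\,.
$$
Up to scalars, these are three consecutive members of the compatible family
generated by the Virasoro pair $\partial^3$, $M$.
\end{example}

\begin{example}
Let $k=1$. Then $W_-=\partial^{-1}\circ\Res[L,X]$ and $C=(LX)_{[0]}+\partial^{-1}(\Res[L,X])$.
For $A=\mb F$, formula \eqref{eq:H2} is the Oevel-Strampp structure \cite{OS93} up to an overall sign;
compare \cite[Eq.~(4)]{ST97}.

Take $A=\mb F$, $L=\partial+u+\partial^{-1}\circ w$ and $X=\partial^{-1}\circ a+b$.
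Then $W=b'+\partial^{-1}\circ a'$, so $\psi(W)=a'$ and $\chi(W)=a+b'$.
With $M$ as above, the three maps sending $(a,b)$ to the variation of $(u,w)$ are
\begin{gather*}
H_1=-\begin{pmatrix}0&\partial\\\partial&0\end{pmatrix},\qquad
H_2=-\begin{pmatrix}2\partial&\partial\circ(u+\partial)\\(u-\partial)\partial&M\end{pmatrix},\\
H_3=-\begin{pmatrix}2(u\partial+\partial\circ u)&\partial\circ(u+\partial)^2+2M\\
(u-\partial)^2\partial+2M&(u-\partial)\circ M+M\circ(u+\partial)\end{pmatrix}.
\end{gather*}
Here the non-local terms cancel.
We recover, up to normalization, Kupershmidt's three Hamiltonian structures
of the dispersive water wave equations \cite{Kup85}.
So Theorem \ref{thm:main}(a) extends that triple from this two-field reduction
to the full $A$-valued modified KP hierarchy.
\end{example}

\end{document}
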